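\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bp}{\boldsymbol\Pi^0_2}
\newcommand{\ODR}{\mathrm{OD}\mathbb R}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Prescribing the Simple Characteristics of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blass's theorem that a suitable closed set of
cardinals can be forced to be both the set of $\bp$-characteristics and the
set of $\ODR$-characteristics. The cardinals in the set are realized by almost
disjoint families, whose maximality is proved by inserting one number into a
condition. The other cardinals are excluded by exchanging the support of a
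name with indices set aside in advance.
\end{abstract}

\maketitle

\section{Introduction}

Many cardinal characteristics of the continuum count the sets needed to cover
the reals, the sets being drawn from some family of simply definable ones. The
bounding number, for example, counts sets of the form
$\{y\mid x\not\leq^* y\}$, and these are $G_\delta$ sets. Blass \cite{Blass}
proposed classifying such cardinals by the complexity of the covering sets.
For a pointclass $\Gamma$, he calls an uncountable cardinal $\kappa$ a
\emph{$\Gamma$-characteristic} if ${}^\omega\omega$ has a cover by $\kappa$
sets from $\Gamma$ that has no subcover of smaller cardinality.

Two pointclasses will concern us: the class $\bp$ of $G_\delta$ sets, and the
much larger class $\ODR$ of sets ordinal-definable from reals. Our purpose is
to give a simple proof of the following result \cite[Theorem 9]{Blass}. In it,
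``closed'' means that $C$ contains the supremum of each of its nonempty
subsets.

\begin{theorem}[Blass]\label{main}
Assume GCH. Let $C$ be a closed set of uncountable cardinals such that
\begin{enumerate}
\item[(a)] $\aleph_1\in C$,
\item[(b)] every uncountable cardinal $\leq|C|$ belongs to $C$, and
\item[(c)] $\mu^+\in C$ whenever $\mu\in C$ has cofinality $\omega$.
\end{enumerate}
Then some ccc partial order forces that $\cc=\max(C)$, that the
$\bp$-characteristics are exactly the members of $C$, and that the same is
true of the $\ODR$-characteristics.
\end{theorem}

For instance, $C$ may consist of $\aleph_1$, $\aleph_\omega$,
$\aleph_{\omega+1}$, and any selection of the $\aleph_n$ with $1<n<\omega$.

We keep Blass's overall plan. The members of $C$ are realized by maximal
almost disjoint families, added by the method of Hechler \cite{Hechler}. The
other cardinals are excluded by symmetry, as Miller
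\cite[Theorem 3.7]{Miller} had done for Borel covers in the Cohen model. The
simplification lies in how each half is carried out.

The proofs of maximality in \cite{Blass} and in the later paper of Shelah and
Spinas \cite{SS} restrict a condition to countably many coordinates and then
amalgamate it with a second condition. We use conditions whose coordinates
have no common length, ordered in the manner of Baumgartner's forcing for
almost disjoint sets \cite{Baumgartner}. It then suffices to add one number
at one coordinate.

To exclude a cardinal, Blass classifies supports into orbits under a
permutation group, counts the orbits, and selects a standard support in each.
He repeats this $\aleph_1$ times, with a group that changes at each stage, and
finally modifies a permutation from one stage to suit the next. The related
arguments in \cite{SS,Brian,FS}, which treat almost disjoint families and
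partitions rather than arbitrary covers, compare many isomorphic names in
order to build a new one. We instead set aside, once, a reserve of indices
that the cover does not mention. Any name can then be moved into one fixed
small set of indices by a single exchange, and no classification of supports
or names is needed. The small set comes from the ordinary
L\"owenheim--Skolem closing-off argument, familiar in the Cohen model through
countably closed elementary submodels (see \cite{JK}).

The forcing is defined in Section 2. Section 3 shows that the members of $C$
become $\bp$-characteristics, and Section 4 shows that no other cardinals
become $\ODR$-characteristics. We assume only the basic theory of forcing, as
in \cite[Chapter VII]{Kunen}, and of ordinal definability.

\section{Conditions and Names}

From now on, GCH holds in the ground model $V$, and $C$ is as in
Theorem~\ref{main}. The spaces ${}^\omega\omega$ and $[\omega]^\omega$ are
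recursively homeomorphic, so we may use the latter in the definition of
characteristics. By a \emph{real} we shall mean an infinite subset of
$\omega$.

Let $I$ be the union of the disjoint \emph{blocks}
$I_\kappa=\{\kappa\}\times\kappa$ for $\kappa\in C$.

\begin{definition}
The conditions of $P$ are the finite partial functions from $I$ to
$[\omega]^{<\omega}$. A condition $q$ extends $p$, written $q\leq p$, if
$\dom p\subseteq\dom q$, if $p(i)\subseteq q(i)$ for all $i\in\dom p$, and if
\begin{equation}\label{order}
q(i)\cap q(j)=p(i)\cap p(j)
\end{equation}
whenever $i$ and $j$ are distinct members of $\dom p$ in the same block.
\end{definition}

This is a partial order, with the empty function as its largest element.
Notice that whether $q\leq p$ depends only on $p$ and the restriction of $q$
to $\dom p$.

\begin{lemma}\label{ccc}
$P$ is ccc.
\end{lemma}

\begin{proof}
Among uncountably many conditions, there are uncountably many whose domains
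form a $\Delta$-system. Only countably many restrictions to the root are
possible, so two of these conditions agree there. Their union extends both.
\end{proof}

Thus $P$ preserves cardinals. Let $G$ be $P$-generic over $V$.

Call a name $\tau$ \emph{small} if it is a countable set of pairs
$(\check\beta,r)$ with $\beta$ an ordinal and $r\in P$. Its \emph{support},
$\supp\tau$, is the union of the domains of these conditions $r$; it is a
countable subset of $I$. Any name forced to denote a countable set of
ordinals is forced to equal a small name. Indeed, by Lemma~\ref{ccc} the set
is forced to lie in a countable set from $V$, and we can use a countable
antichain for each of its possible elements.

Let $N$ be the set of small names that the empty condition forces to be reals.
Every real in $V[G]$ has a name in $N$. For infinite $K\subseteq I$, there are
$|K|$ conditions with domain included in $K$, so at most $|K|^{\aleph_0}$
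members of $N$ have support included in $K$.

A permutation $\pi$ of $I$ that maps each block onto itself induces an
automorphism $p\mapsto p\circ\pi^{-1}$ of $P$, and so it acts on names. For
small $\tau$ we have $\supp(\pi\tau)=\pi[\supp\tau]$, and $\pi\tau=\tau$ if
$\pi$ fixes $\supp\tau$ pointwise. The symmetry lemma of forcing says that
$p\Vdash\varphi(\tau_1,\dots,\tau_n)$ if and only if
$\pi p\Vdash\varphi(\pi\tau_1,\dots,\pi\tau_n)$, for any formula $\varphi$ of
set theory and any names $\tau_1,\dots,\tau_n$. In particular, $\pi$ maps $N$
onto itself.

\section{Cardinals in $C$}

For $i\in I$, let $a_i=\bigcup\{p(i)\mid p\in G,\ i\in\dom p\}$, and let
$\dot a_i$ be its canonical name.

\begin{lemma}\label{mad}
Let $\kappa\in C$. In $V[G]$, the sets $a_i$ for $i\in I_\kappa$ are infinite
and pairwise almost disjoint, and every real has infinite intersection with
one of them.
\end{lemma}

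\begin{proof}
A condition can always be extended by adding $i$ to its domain, and by adding
to its value at $i$ any number that occurs in none of its values. So, by
genericity, each $a_i$ is infinite. For distinct $i,j\in I_\kappa$, some
$p\in G$ has both in its domain, and then \eqref{order} gives
$a_i\cap a_j=p(i)\cap p(j)$, a finite set.

Suppose a real $x$, with name $\dot x\in N$, has finite intersection with
$a_j$ for all $j\in I_\kappa$. As $\kappa$ is uncountable, there is an
$i\in I_\kappa-\supp\dot x$. Choose $n\in\omega$ and $p\in G$ such that
$i\in\dom p$ and
\[
p\Vdash \dot x\cap\dot a_i\subseteq n.
\]
Since $x$ is infinite, it has an element $k\geq n$ that lies in none of the
finitely many sets $a_j$ with $j\in I_\kappa\cap\dom p$. Choose $r\in G$ with
$(\check k,r)\in\dot x$, and let $q\in G$ extend both $p$ and $r$.

Obtain $q'$ from $q$ by adding $k$ to $q(i)$. Then $q'\leq r$, because
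$i\notin\dom r$. Also $q'\leq p$, because $k\notin q(j)$ for all
$j\in I_\kappa\cap\dom p$, so that the intersections in \eqref{order} are
unchanged. Thus $q'$ is an extension of $p$ that forces
$k\in\dot x\cap\dot a_i$, contrary to $k\geq n$.
\end{proof}

\begin{corollary}\label{in}
In $V[G]$, every $\kappa\in C$ is a $\bp$-characteristic.
\end{corollary}

\begin{proof}
For $i\in I_\kappa$, the set
$U_i=\{x\in[\omega]^\omega\mid x\cap a_i\text{ is infinite}\}$ is $\bp$. By
Lemma~\ref{mad}, these sets cover the reals. None can be omitted, since $U_i$
is the only one that contains $a_i$.
\end{proof}

\section{Cardinals outside $C$}

We shall refer to $\ODR$ sets by means of codes. If $u$ is a real and $\theta$
is an ordinal, then the set $z=u\cup\{\omega+\theta\}$ determines both. Let
$D(z)$ be the $\theta$th set of reals in the canonical well-ordering of the
sets ordinal-definable from $u$. If there is no such set, or if $z$ is not of
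this form, let $D(z)=\emptyset$. Then $D$ is defined without parameters, and
every $\ODR$ set of reals is $D(z)$ for some countable set $z$ of ordinals.

\begin{lemma}\label{out}
Let $\lambda$ be an uncountable cardinal not in $C$. In $V[G]$, every cover of
the reals by $\lambda$ sets in $\ODR$ has a subcover of cardinality
$<\lambda$.
\end{lemma}

\begin{proof}
Let $\mu=\sup(C\cap\lambda)$. By (a) and the closure of $C$, we have
$\mu\in C$, so $\mu<\lambda$. No cardinal in the interval $(\mu,\lambda]$ is
in $C$, and in particular $\mu^+\notin C$. Hence $|C|\leq\mu$ by (b), and
$\mu$ has uncountable cofinality by (c). So $\mu^{\aleph_0}=\mu$ in $V$, by
GCH.

Write the given cover as $\{D(z_\alpha)\mid\alpha<\lambda\}$. Choose in $V$ a
sequence of small names $\dot z_\alpha$ for the $z_\alpha$ such that the empty
condition forces the sets $D(\dot z_\alpha)$ to cover the reals. (Take any
name for the sequence of codes. Where it fails to denote a $\lambda$-sequence
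of countable codes for a cover, let it denote instead a constant sequence of
codes for $[\omega]^\omega$. Then take a small name for each term.) The rest
of the proof takes place in $V$.

For each $\dot x\in N$, Lemma~\ref{ccc} provides a countable
$A(\dot x)\subseteq\lambda$ such that
\begin{equation}\label{cover}
\Vdash\ \dot x\in\bigcup_{\alpha\in A(\dot x)}D(\dot z_\alpha).
\end{equation}

Let $S=\bigcup_{\alpha<\lambda}\supp\dot z_\alpha$, so $|S|\leq\lambda$. Call
the block $I_\kappa$ \emph{long} if $\kappa>\lambda$; all other blocks have
cardinality $\leq\mu$. In each long block, fix a set of $\aleph_1$ indices
outside $S$, the \emph{reserve} of that block. Let $K_0$ be the union of the
reserves and the blocks that are not long. Since $|C|\leq\mu$, we have
$|K_0|=\mu$.

Enlarge $K_0$ to a set $K\subseteq I$ of cardinality $\mu$ such that, for all
$\dot y\in N$,
\begin{equation}\label{closed}
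\supp\dot y\subseteq K\quad\Longrightarrow\quad
\supp\dot z_\alpha\subseteq K\ \text{ for all }\alpha\in A(\dot y).
\end{equation}
To do this, add the indices demanded by \eqref{closed}, and repeat $\omega_1$
times, taking unions at limits. Each step involves at most
$\mu^{\aleph_0}=\mu$ names $\dot y$, so it adds at most $\mu$ indices. The
final union satisfies \eqref{closed} because each of its countable subsets is
included in an earlier stage. Now let
\[
B=\bigcup\{A(\dot y)\mid \dot y\in N,\ \supp\dot y\subseteq K\}.
\]
The same count gives $|B|\leq\mu<\lambda$. We show that the sets
$D(\dot z_\alpha)$ for $\alpha\in B$ are forced to cover the reals.

Let $\dot x\in N$. The countably many indices in $\supp\dot x-K$ all lie in
long blocks. Assign to them distinct partners outside $\supp\dot x$, taking
each partner from the reserve of the same block; this is possible because the
reserves are uncountable. Let $\pi$ exchange each of these indices with its
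partner and fix the rest of $I$. Then $\pi[\supp\dot x]\subseteq K$.
Furthermore, $\pi$ fixes $K\cap S$ pointwise, since every index that it moves
is either outside $K$ or in a reserve.

Thus $\dot y=\pi\dot x$ is a member of $N$ with support included in $K$, and
so $A(\dot y)\subseteq B$. For $\alpha\in A(\dot y)$, \eqref{closed} gives
$\supp\dot z_\alpha\subseteq K\cap S$, and so
$\pi\dot z_\alpha=\dot z_\alpha$. Therefore $\pi$ fixes the name
$\dot Z=\{(\dot z_\alpha,\emptyset)\mid\alpha\in A(\dot y)\}$. Applied to
$\dot y$, \eqref{cover} says that
\[
\Vdash\ (\exists z\in\dot Z)\ \pi\dot x\in D(z).
\]
As $D$ is defined without parameters, the symmetry lemma yields
\[
\Vdash\ (\exists z\in\dot Z)\ \dot x\in D(z).
\]
So $\dot x$ is forced to lie in $D(\dot z_\alpha)$ for some
$\alpha\in A(\dot y)\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{ccc}, $P$ is ccc. In $V[G]$, every member of $C$ is a
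$\bp$-characteristic, by Corollary~\ref{in}. Every $\bp$-characteristic is an
$\ODR$-characteristic, since Borel sets are definable from reals. Every
$\ODR$-characteristic is in $C$, by Lemma~\ref{out}. So the three sets of
cardinals coincide. Finally, the cover by singletons shows that $\cc$ is a
$\bp$-characteristic, so $\cc\in C$, while Lemma~\ref{mad} provides $\kappa$
distinct reals for each $\kappa\in C$. Hence $\cc=\max(C)$.
\end{proof}

\end{document}
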